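\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{algo}[theorem]{Algorithm}{\bfseries}{\upshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\upshape}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Bag}{\mathcal{B}_\omega}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}

\title{A Short Run Time Analysis of\\ Generic Partition Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Run Time Analysis of Generic Partition Refinement}
\institute{}
\maketitle

\begin{abstract}
Generic partition refinement computes behavioural equivalence for systems
whose transition type is given by a set functor. Deifel, Milius, Schr\"oder
and Wi{\ss}mann have shown that it takes time $\CO((m+n)\cdot\log n\cdot p)$
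on $n$ states and $m$ edges, where $p$ measures the cost of the
functor-specific operations. We give a short, self-contained proof. The
existing one controls the cost of sorting by a majority vote and a separate
count of how the edges of each state are dispersed. Both can be dropped: if
mergesort fuses equal keys, then its cost telescopes as blocks shrink. The
estimate behind this also simplifies the application to weighted tree
automata, where it extends the bound for cancellative weights to all
commutative monoids and so saves a logarithmic factor.
\end{abstract}

\section{Introduction}

To minimize a state-based system, one has to find out which of its states
behave alike. \emph{Partition refinement} does this by starting from a single
block of states and splitting blocks for as long as the transitions reveal
differences. Hopcroft~\cite{Hopcroft} achieved quasilinear run time for
deterministic automata by inspecting only the transitions into the smaller
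half of a split. Paige and Tarjan~\cite{PT} extended this idea to transition
systems, obtaining run time $\CO((m+n)\cdot\log n)$ for $n$ states and $m$
transitions.

Weighted systems pose an additional problem. A block may fall into many parts
at once, so its states have to be sorted, and this threatens to cost a second
logarithmic factor. For Markov chains, Derisavi, Hermanns and
Sanders~\cite{DHS} avoid that factor using the static optimality of splay
trees. Valmari and Franceschinis~\cite{VF} avoid it by removing a possible
majority value before sorting.

Dorsch, Milius, Schr\"oder and Wi{\ss}mann~\cite{DMSW,WDMS} have unified these
algorithms by modelling systems as coalgebras for a functor, which is accessed
through a \emph{refinement interface}. The main theorem of Deifel et
al.~\cite[Theorem~3.4]{Source} bounds the run time of this generic algorithm
by $\CO((m+n)\cdot\log n\cdot p(n,m))$, where $p(n,m)$ is the cost factor of
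the interface. It is proved by reduction to the case $p(n,m)=1$, so the
substance of the proof is the analysis in~\cite{WDMS}. That analysis derives
the algorithm from a categorical construction on kernels, and then treats
sorting in the manner of~\cite{VF}. It classifies states by the way their
edges meet a split, shows that one class has a common sort key, removes that
class by a majority vote when it is large, and bounds the remaining states by
a second amortization over edges. We know of no shorter proof of the full
bound. The later algorithms of Jacobs and Wi{\ss}mann~\cite{JW} and Sanada et
al.~\cite{Sanada} dispense with the interface, but they recompute whole
successor structures, which typically costs an extra factor of the out-degree.

We make two contributions. The main one is a complete proof of the theorem
that relies on no external result (Section~\ref{sec:partref}). It needs no
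majority vote, no classification of the states being sorted, and no count of
dispersed edges, and it replaces the categorical construction by one loop
invariant. Sorting is handled by a lemma that mentions neither edges nor
functors: a state that passes from a block $D$ to a block $D'$ pays for at
most $4+\log(|D|/|D'|)$ comparisons, and the logarithms telescope. Hence the
factor $\log n$ has the same origin in sorting as in Hopcroft's argument.

The second contribution is a by-product. For weighted tree automata over a
fixed signature, Deifel et al.~\cite{Source,Journal} obtain run time
$\CO(m\cdot\log m)$ for cancellative monoids, by embedding them into groups,
and $\CO(m\cdot\log^2 m)$ in general, using search trees with rebalancing. The
estimate that we use for sorting gives $\CO(m\cdot\log m)$ for all commutative
monoids, using trees of fixed shape (Section~\ref{sec:wta}).

The tools are all old. The algorithm, its loop invariant, the storage of
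weights in shared cells, and the test for which states need to be moved are
taken from~\cite{DMSW,WDMS}, which in turn build on~\cite{Hopcroft,PT}. The
cost of sorting with repeated keys was determined by Munro and
Spira~\cite{MS}; see also Bitton and DeWitt~\cite{BD} for mergesort with
elimination of duplicates. Charging the cost of sorting to the shrinking of
blocks is the idea of~\cite{DHS}. Our observation is that mergesort is all
this idea needs, and that it then works unchanged for every functor.

\section{Theoretical Foundations}\label{sec:found}

We write $1$ for a singleton, $!\colon X\to 1$ for the map into it, and
$3=\{0,1,2\}$. Composition is written $g\cdot f$, disjoint union is written
$X+Y$, and $\Bag X$ is the set of finite bags (multisets) over $X$. Logarithms
are to base~$2$.

\begin{defn}
Let $F\colon\Set\to\Set$ be a functor. An \emph{$F$-coalgebra} is a map
$c\colon C\to FC$, and the elements of $C$ are its \emph{states}. A
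\emph{morphism} from $c$ to $c'\colon C'\to FC'$ is a map $h\colon C\to C'$
with $Fh\cdot c=c'\cdot h$. States are \emph{behaviourally equivalent} if some
morphism identifies them.
\end{defn}

We fix a coalgebra $c\colon C\to FC$ with $n\ge 2$ states. To \emph{refine} a
partition of $C$ by a map $v$ on $C$ means to split each block into the fibres
of $v$. For a partition $Q$ with quotient map $q\colon C\to Q$, let $Q^+$ be
the partition of $C$ into the fibres of $Fq\cdot c$. Call $Q$ \emph{stable} if
it is at least as fine as $Q^+$, and \emph{sound} if it separates no
behaviourally equivalent states. We use three standard facts.
\begin{enumerate}
\item[(F1)] If a map $f$ is constant on the blocks of $Q$, then $Ff\cdot c$ is
  constant on the blocks of $Q^+$. Indeed, $f=g\cdot q$ for some $g$, so
  $Ff\cdot c=Fg\cdot Fq\cdot c$.
\item[(F2)] If $Q$ is sound, then so is $Q^+$. Indeed, for any morphism $h$
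  from $c$ to $c'$, soundness gives $q=g\cdot h$ for some $g$, so
  $Fq\cdot c=Fg\cdot c'\cdot h$.
\item[(F3)] In a stable partition, the states of each block are behaviourally
  equivalent. Indeed, stability says that $Fq\cdot c$ factors through $q$,
  which makes $q$ a morphism.
\end{enumerate}

\section{Generic Partition Refinement}\label{sec:partref}

We first recall the algorithm and state the theorem
(Section~\ref{sec:interface}). We then bound the cost of sorting
(Section~\ref{sec:split}), implement the main loop (Section~\ref{sec:imp}),
and add up the costs (Section~\ref{sec:time}).

\subsection{Refinement Interfaces}\label{sec:interface}

For $S\subseteq B\subseteq X$, let $\chi_S^B\colon X\to 3$ take the value $2$
on $S$, $1$ on $B\setminus S$, and $0$ elsewhere. The following notions are
those of~\cite{Source,WDMS}.

\begin{defn}
(1) The functor $F$ is \emph{zippable} if for all sets $X,Y$ the map
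\[
  \langle F(X+{!}),F({!}+Y)\rangle\colon F(X+Y)\to F(X+1)\times F(1+Y)
\]
is injective.

\smallskip\noindent
(2) An \emph{encoding} of $F$ is given by a set $A$ of \emph{labels} and maps
$\flat\colon FX\to\Bag(A\times X)$. Each occurrence of $(a,y)$ in
$\flat(c(x))$ is an \emph{edge} from $x$ to $y$ with label $a$, and $m$ is the
number of all edges. For $t\in FX$ and $S\subseteq X$, let $\ell_t(S)$ be the
bag of labels of the pairs $(a,y)$ in $\flat(t)$ with $y\in S$.

\smallskip\noindent
(3) A \emph{refinement interface} for an encoding is given by a set $W$ of
\emph{weights} and maps $\op{init}\colon F1\times\Bag A\to W$ and
$\op{update}\colon\Bag A\times W\to W\times F3\times W$. It is required that
there are weights $w_t(B)\in W$ such that for all $t\in FX$ and
$S\subseteq B\subseteq X$,
\begin{align}
  \op{init}(F{!}(t),\ell_t(X)) &= w_t(X),\label{eq:init}\\
  \op{update}(\ell_t(S),w_t(B)) &=
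    \bigl(w_t(S),\,F\chi_S^B(t),\,w_t(B\setminus S)\bigr).\label{eq:update}
\end{align}
\end{defn}

For a state $x$ we abbreviate $\ell_{c(x)}$ and $w_{c(x)}$ to $\ell_x$ and
$w_x$, and we put
\[
  v_x(S,B)=F\chi_S^B(c(x))\in F3 .
\]

\begin{algo}[\cite{Source,WDMS}]\label{algo}
Put $Q:=\{C\}$, and let $P$ be the partition of $C$ into the fibres of
$F{!}\cdot c$. While $P\neq Q$:
\begin{enumerate}
\item[(a)] choose $S\in P$ and $B\in Q$ with $S\subseteq B$ and $2|S|\le|B|$;
\item[(b)] in $Q$, replace $B$ by $S$ and $B\setminus S$;
\item[(c)] refine $P$ by the map $x\mapsto v_x(S,B)$.
\end{enumerate}
\end{algo}

The partition $P$ is always at least as fine as $Q$. So if $P\neq Q$, then
some $B\in Q$ contains two blocks of $P$, and the smaller one can serve as
$S$. Each iteration adds a block to $Q$, so the loop terminates.

\begin{theorem}[{\cite[Theorem~3.4]{Source}}]\label{thm:main}
Let $F$ be zippable and have a refinement interface. Assume that in runs on
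coalgebras with $n$ states and $m$ edges,
\begin{enumerate}
\item[(1)] a call of $\op{init}$ or $\op{update}$ on a bag $\ell$ takes time
  $\CO(|\ell|\cdot p(n,m))$, and
\item[(2)] a comparison of values returned by the interface takes time
  $\CO(p(n,m))$.
\end{enumerate}
Then Algorithm~\ref{algo} computes the behavioural equivalence classes in time
$\CO((m+n)\cdot\log n\cdot p(n,m))$.
\end{theorem}

\begin{rem}
The cost model is that of~\cite{Source,WDMS}. We work on a random access
machine, $p(n,m)\ge1$, and a call on the empty bag is charged like a call on a
singleton. Comparisons in $F3$ refer to some fixed linear order. In
\cite{Source}, condition~(2) mentions only $W$, since comparisons in $F3$ are
basic operations of the model, and the proof there allows time $p(n,m)$ for
each basic operation. We use~(2) only for $F3$.
\end{rem}

Zippability is needed just once, for the following invariant.

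\begin{lemma}\label{lem:inv}
Before and after every iteration, $P=Q^+$. On termination, $P$ consists of the
behavioural equivalence classes.
\end{lemma}

\begin{proof}
Initially $P=Q^+$ by definition. Step~(b) turns $Q$ into $Q'=X+Y$, where
$X=\{S,B\setminus S\}$ and $Y=Q\setminus\{B\}$. Let $q'$ be the quotient map
of $Q'$. Identifying $X+1$ with $3$ and $1+Y$ with $Q$, we have
$(X+{!})\cdot q'=\chi_S^B$ and $({!}+Y)\cdot q'=q$. So the injective map in
the definition of zippability sends $Fq'(c(x))$ to
$\bigl(v_x(S,B),Fq(c(x))\bigr)$. Hence step~(c) turns $Q^+$ into $(Q')^+$.

The partition $\{C\}$ is sound. If $Q$ is sound, then so is $P=Q^+$ by~(F2),
and hence so is $Q'$, whose blocks are unions of blocks of $P$. The final
partition $Q=P=Q^+$ is thus sound and stable, and we conclude by~(F3). \qed
\end{proof}

\subsection{Splitting Blocks}\label{sec:split}

This subsection is independent of the functor and the coalgebra. Call a binary
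tree with $k$ leaves \emph{balanced} if its height is $\lceil\log k\rceil$.
The following estimate is folklore (cf.~\cite{BT}).

\begin{lemma}\label{lem:tree}
In a balanced tree with $k$ leaves, any $s\ge1$ leaves have at most
$s\cdot(4+\log(k/s))$ ancestors in total, counting the leaves themselves.
\end{lemma}

\begin{proof}
Fewer than $2s$ nodes have depth at most $\lfloor\log s\rfloor$. Each leaf has
at most $\lceil\log k\rceil-\lfloor\log s\rfloor\le 2+\log(k/s)$ ancestors of
greater depth. \qed
\end{proof}

We store each block of $P$ as a doubly linked list together with its length,
and each state points to its block. Let $T\subseteq C$ be a set of states,
each carrying a \emph{key} from a linearly ordered set. The operation
$\op{split}(T)$ removes these states from their blocks and forms new blocks
from them. Two states of $T$ end up together iff they come from the same block
and have the same key. Blocks that become empty are deleted.

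\begin{lemma}\label{lem:split}
Any sequence of operations $\op{split}(T_1),\op{split}(T_2),\dots$ on nonempty
sets can be performed with $\CO(n\cdot\log n+\sum_i|T_i|)$ elementary steps
and comparisons of keys.
\end{lemma}

\begin{proof}
To perform $\op{split}(T)$, distribute $T$ in one pass into buckets attached
to the blocks. Consider a block $D$ whose bucket receives $k\ge 1$ states.
Sort these by mergesort, where an entry of a list is a \emph{group} of states
with a common key, initially a singleton. Whenever a merge finds equal keys at
the heads of its two inputs, it concatenates the two groups in constant time
and outputs them as one entry. Finally, move each resulting group into a new
block.

The recursion tree is balanced and has $k$ leaves. The list produced at a node
has one entry for each key occurring below that node. Producing an entry takes
$\CO(1)$ steps and at most one three-way comparison. A key held by $s$ states
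therefore causes one entry for each ancestor of these $s$ leaves. The same $s$
states form a new block $D'$, and $k\le|D|$. By Lemma~\ref{lem:tree}, it thus
suffices to charge each of them for
\[
  4+\log|D|-\log|D'|
\]
entries. The constants add up to $4\sum_i|T_i|$. The block containing a given
state never grows, so over the whole sequence the differences of logarithms
charged to that state add up to at most $\log n$. \qed
\end{proof}

\subsection{Implementation Details}\label{sec:imp}

\subsubsection*{Partitions.}
We store each block of $Q$ as a doubly linked list of the blocks of $P$ inside
it, and these point back to it. One more doubly linked list holds the blocks
of $Q$ that have at least two entries. All this is maintained in constant time
when a block of $P$ is created or deleted. The loop condition and steps~(a)
and~(b) then take constant time: pick $B$ from the last list, and let $S$ be
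the smaller of its first two entries.

\subsubsection*{Weights.}
Each state has a list of its incoming edges. We maintain the following
\emph{cell invariant}: for each state $x$ and each $B\in Q$ into which $x$ has
an edge, there is a memory cell holding $w_x(B)$, and exactly the edges from
$x$ into $B$ point to it.

\subsubsection*{Initialization.}
For each $x$, compute $w_x(C)$ by~\eqref{eq:init}, and then call
$\op{update}(\emptyset,w_x(C))$. Its last two components are
$v_x(\emptyset,C)$, which we use as the key of $x$, and $w_x(C)$, which we put
into a cell shared by all edges from $x$. Apply $\op{split}(C)$ to the
partition $\{C\}$. This yields the initial $P$, since each of the constant
maps $\chi_\emptyset^C$ and $!$ factors through the other.

\subsubsection*{Step (c).}
Run through the edges entering $S$ and distribute them into buckets attached
to their sources. For each source $x$ found, this provides $\ell_x(S)$ and the
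cell holding $w=w_x(B)$. Compute
\[
  (\_\,,u,w):=\op{update}(\emptyset,w),
  \qquad
  (w',v,w''):=\op{update}(\ell_x(S),w).
\]
Write $w''$ into the old cell, and redirect the edges in the bucket of $x$ to
a new cell holding $w'$. If $v\neq u$, then add $x$ with key $v$ to a set $T$,
initially empty. When all sources have been treated, clear their buckets, and
call $\op{split}(T)$ unless $T$ is empty.

\begin{lemma}\label{lem:step}
This procedure carries out step~(c) and restores the cell invariant.
\end{lemma}

\begin{proof}
If $x$ has an edge into $S$, then by~\eqref{eq:update} the first call yields
$u=v_x(\emptyset,B)$ and leaves $w$ unchanged, and the second yields
$w'=w_x(S)$, $v=v_x(S,B)$ and $w''=w_x(B\setminus S)$. If $x$ has no edge
into $S$, then $\ell_x(S)=\ell_x(\emptyset)$, so~\eqref{eq:update} has the
same left-hand side for $S$ as for $\emptyset$. Hence in this case
\[
  v_x(S,B)=v_x(\emptyset,B)
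  \qquad\text{and}\qquad
  w_x(B\setminus S)=w_x(B).
\]
So the cells are correct in both cases, and
$T=\{x\in C\mid v_x(S,B)\neq v_x(\emptyset,B)\}$.

Before the iteration, $\chi_\emptyset^B$ is constant on the blocks of $Q$.
By~(F1) and Lemma~\ref{lem:inv}, $v_x(\emptyset,B)$ therefore has the same
value $u_D$ for all $x$ in a block $D\in P$. Thus $\op{split}(T)$ leaves in
$D$ exactly the states with $v_x(S,B)=u_D$, and groups all others by
$v_x(S,B)$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:time}

The output is correct by Lemmas~\ref{lem:inv} and~\ref{lem:step}. Let $e(S)$
be the number of edges entering $S$. Whenever a state lies in the chosen set
$S$, its block in $Q$ shrinks to at most half its size. This happens at most
$\log n$ times per state, so summing over all iterations gives
\begin{equation}\label{eq:half}
  \textstyle\sum_S\bigl(|S|+e(S)\bigr)\le(n+m)\cdot\log n .
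\end{equation}
An iteration consists of $\CO(|S|+e(S))$ elementary steps and comparisons, at
most $2e(S)$ calls of $\op{update}$ on bags of total size $e(S)$, and at most
one call $\op{split}(T)$, where $|T|\le e(S)$. The initialization consists of
$\CO(m+n)$ steps, $2n$ interface calls on bags of total size $m$, and the call
$\op{split}(C)$. By~\eqref{eq:half} and Lemma~\ref{lem:split}, we conclude:
\begin{itemize}
\item[$(*)$] The numbers of elementary steps, of comparisons, and of interface
  calls, as well as the total size of the bags passed to the interface, are
  all in $\CO((m+n)\cdot\log n)$.
\end{itemize}
Each of these units costs time $\CO(p(n,m))$. \qed

\begin{rem}
The proof applies to every way of making the choice in step~(a) in constant
time. The theorem in~\cite{Source} does not prescribe a sorting routine. The
implementation in~\cite{WDMS} runs a majority vote and then sorts the
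remaining states. If the mergesort above is used for the latter, our proof
covers that implementation as well, because the vote takes linear time and
only shortens the list to be sorted. The vote is then superfluous, however.
\end{rem}

\section{Weighted Tree Automata}\label{sec:wta}

We turn to the principal application in~\cite{Source}. Let $(M,+,0)$ be a
commutative monoid whose elements can be added and compared in constant time;
the order need not be compatible with addition. The proofs for this section
are in the appendix. They are not needed for Theorem~\ref{thm:main}.

\subsection{Arbitrary Monoids}

The functor $M^{(-)}$ sends $X$ to the set of finitely supported maps
$t\colon X\to M$, and acts on maps by summing over fibres. We use the encoding
and interface of~\cite[Section~5.2]{Source}. The bag $\flat(t)$ consists of
the pairs $(t(y),y)$ with $t(y)\neq0$, and
$w_t(B)=\bigl(\sum_{y\notin B}t(y),\ell_t(B)\bigr)$. Writing $[b]\in M$ for
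the sum of a bag $b$, the operations are $\op{init}(f,\ell)=(0,\ell)$ and
\[
  \op{update}(\ell,(a,b))=
  \bigl((a+[b-\ell],\ell),\ (a,[b-\ell],[\ell]),\ (a+[\ell],b-\ell)\bigr).
\]
Equation~\eqref{eq:init} is immediate. Equation~\eqref{eq:update} holds since
$a$, $[b-\ell]$ and $[\ell]$ are the sums of $t$ over $X\setminus B$,
$B\setminus S$ and $S$, respectively.

The only difficulty is to find $[b-\ell]$ without subtracting in $M$. We place
the elements of $b$ at the leaves of a balanced tree of partial sums, and
remove $\ell$ by overwriting its leaves with $0$. Only their ancestors have to
be recomputed. So Lemma~\ref{lem:tree} applies again, and the cost telescopes
as before:

\begin{proposition}\label{prop:monoid}
This interface can be implemented so that all calls in a run of
Algorithm~\ref{algo} together take time $\CO((m+n)\cdot\log n)$. Hence
behavioural equivalence of $M^{(-)}$-coalgebras is computable within this
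time.
\end{proposition}

We are not aware of an earlier proof of this bound for all $M$. Lombardy and
Sakarovitch~\cite{LS} reach it for weighted automata under an additional
simplifiability condition. For fuzzy graphs, where addition is maximum, Nguyen
and Tran~\cite{NT} obtain $\CO((m\cdot\log l+n)\cdot\log n)$, with $l$
essentially the number of distinct weights.

\subsection{Backward Bisimulation}

\begin{defn}[\cite{HMM}]
Let $\Sigma$ be a finite signature with arities at most $r\ge1$. A
\emph{weighted tree automaton} has a finite set $X$ of states and a weight
$\mu(\sigma,x_1,\dots,x_j,x)\in M$ for each $j$-ary symbol $\sigma$ and all
$x_1,\dots,x_j,x\in X$. The tuples of nonzero weight are its
\emph{transitions}. An equivalence relation $R$ on $X$ is a \emph{backward
bisimulation} if for each $j$-ary $\sigma$ and all $R$-classes
$D_1,\dots,D_j$, the sum
\[
  \textstyle\sum_{x_1\in D_1,\dots,x_j\in D_j}\mu(\sigma,x_1,\dots,x_j,x)
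\]
depends only on the $R$-class of $x$.
\end{defn}

We omit output weights, which play no role in this notion. As
in~\cite{Source}, we turn the transitions into additional states, and obtain:

\begin{theorem}\label{thm:wta}
Over every commutative monoid, the coarsest backward bisimulation of a
weighted tree automaton with $n$ states, $k$ transitions and arities at most
$r$ can be computed in time $\CO((rk+n)\cdot\log(k+n)\cdot r)$.
\end{theorem}

This is the bound that \cite[Theorem~5.3]{Source} gives for cancellative
monoids. It improves the general bound in \cite[Corollary~5.5]{Source}, where
the last factor is $\log k+r$.

\section{Conclusion and Future Work}

We have derived the run time of generic partition refinement from one loop
invariant, Hopcroft's halving argument, and a count of ancestors in a balanced
tree. The same count removes the distinction between cancellative and
non-cancellative weights. We have not run experiments. It remains to be seen
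whether fusing mergesort and trees of fixed shape also reduce time or memory
consumption in the tool \textsf{CoPaR} of Deifel et al.~\cite{Source}.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:monoid}}

We represent a bag of edge labels by a balanced tree with one leaf for each
edge that the bag contained when the tree was built. A leaf holds the label of
its edge, or $0$ if that edge has since been removed. An inner node holds the
sum of its children, so the root holds the sum of the bag. Each edge points to
its current leaf, and the arguments $\ell$ are passed as lists of edges. The
implementation in Section~\ref{sec:imp} always replaces a weight passed to
$\op{update}$ by the weights returned, so trees may be modified in place.

A call of $\op{init}$ builds a tree in time $\CO(1+|\ell|)$. A call of
$\op{update}$ with $\ell=\emptyset$ takes constant time. Now consider
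$\op{update}(\ell,(a,b))$, where $|\ell|=s\ge1$ and the tree of $b$ has $k$
leaves. Overwrite the $s$ leaves of $\ell$ with $0$. From each of them, walk
upwards and mark nodes, stopping at the root or at a node that is already
marked. Then recompute and unmark the marked nodes in postorder. The old tree
now represents $b-\ell$. Build a new tree with $s$ leaves for $\ell$, and read
off $[b-\ell]$ and $[\ell]$ at the two roots.

By Lemma~\ref{lem:tree}, this costs $\CO(1+\log k-\log s)$ for each edge in
$\ell$, and that edge moves from a tree with $k$ leaves to a tree with $s$
leaves. The number of leaves of a tree never changes, and each edge starts in
a tree with at most $n$ leaves. So the differences of logarithms add up to at
most $\log n$ per edge. The remaining cost is $\CO(1+|\ell|)$ per call, which
by~$(*)$ amounts to $\CO((m+n)\cdot\log n)$ in total.

The functor $M^{(-)}$ is zippable, since the two images of $t\in M^{(X+Y)}$
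record the restrictions of $t$ to $X$ and to $Y$. Values in $M^{(3)}$ are
triples over $M$ and are compared in constant time. The second claim therefore
follows from the first and~$(*)$. \qed

\subsection{Proof of Theorem~\ref{thm:wta}}

For a set $Z$, let $\Sigma Z$ be the set of terms $\sigma(z_1,\dots,z_j)$ with
$z_i\in Z$, and put $GZ=M^{(Z)}+\Sigma Z$. Let $Y$ be the set of transitions.
We define a $G$-coalgebra on $X+Y$ as follows. A transition
$(\sigma,x_1,\dots,x_j,x)$ is sent to the term $\sigma(x_1,\dots,x_j)$. A
state $x\in X$ is sent to the map that agrees with $\mu$ on the transitions
with last entry $x$, and is $0$ elsewhere.

For an equivalence relation $R$ on $X$, let $\hat R$ relate two transitions
iff they have the same symbol and their arguments $x_1,\dots,x_j$ are
componentwise $R$-related. Then $R$ is a backward bisimulation iff $R$-related
states give the same total weight to each $\hat R$-class. A stable partition
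of $X+Y$ separates $X$ from $Y$, because these are mapped into different
summands of $G$. So the stable partitions are exactly those given by
equivalence relations $R$ on $X$ and $R'$ on $Y$ such that
$R'\subseteq\hat R$ and $R$-related states give the same total weight to each
$R'$-class. In this situation $R$ is a backward bisimulation, since
$\hat R$-classes are unions of $R'$-classes. Conversely, every backward
bisimulation $R$ arises in this way, with $R'=\hat R$. The output of
Algorithm~\ref{algo} is the coarsest stable partition, by Lemma~\ref{lem:inv}
and~(F3), so it restricts to the coarsest backward bisimulation on~$X$.

It remains to check that the algorithm applies to $G$, and to bound its cost.
The two images of a term over $Z_1+Z_2$ both show its symbol, and each
argument survives in one of them. They also show the summand of $G$, and
$M^{(-)}$ is zippable, so $G$ is zippable.

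Encode $\sigma(z_1,\dots,z_j)$ by an edge with label $i$ to each $z_i$. Its
weight for $B$ is $\sigma(b_1,\dots,b_j)$, where $b_i=1$ if $z_i\in B$ and
$b_i=0$ otherwise. Thus $\op{init}$ returns $\sigma(1,\dots,1)$. Putting
$s_i=1$ if $i\in\ell$ and $s_i=0$ otherwise, $\op{update}$ returns
\[
  \bigl(\sigma(s_1,\dots,s_j),\ \sigma(b_1+s_1,\dots,b_j+s_j),\
  \sigma(b_1-s_1,\dots,b_j-s_j)\bigr).
\]
These operations satisfy~\eqref{eq:init} and~\eqref{eq:update} and take time
$\CO(r)$, as do lexicographic comparisons in $G3$. For $G$ we use this
interface on the summand $\Sigma$ and the previous one on the summand
$M^{(-)}$, tagging each weight with its summand.

The coalgebra has $n+k$ states and at most $(r+1)k$ edges. By the proof of
Proposition~\ref{prop:monoid}, the calls for $M^{(-)}$ take time
$\CO((rk+n)\cdot\log(k+n))$ in total. By~$(*)$, the number of all other
operations has the same bound, and each of them takes time $\CO(r)$. \qed

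\end{document}
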